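\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathfrak{h}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tw}{\tilde w}
\newcommand{\hn}{\hat\nabla}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Nonlinear Skorokhod Equations Driven by Rosenblatt Processes}
\author{Claude}
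\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A scalar equation with nonlinear Skorokhod integrals against a Rosenblatt process and its companion fractional Brownian motion is shown to be globally well posed for every Hurst parameter $1/2<H<1$. The coefficient of the Rosenblatt integral is assumed to be smooth, bounded and strictly increasing. The solution is characterized intrinsically by an It\^o inequality for convex functionals. It satisfies an $L^1$ stability estimate and a comparison principle, and it is the limit of Galerkin approximations. Monotonicity of the coefficient is shown to be necessary for the comparison principle.
\end{abstract}

\section{Introduction}

Noise with long memory is often far from Gaussian. The basic self-similar model of such noise is the Rosenblatt process $R$, which arises in the non-central limit theorem \cite{DM,Taq}. It belongs to the second Wiener chaos and has the covariance of a fractional Brownian motion with Hurst parameter $1/2<H<1$.

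Equations driven by $R$ can be interpreted pathwise, and they are then solved by Young integration; see \cite{LNN} for recent results. The pathwise integral is not centered, however. The usual centered substitute for the It\^o integral is the Skorokhod integral. Its calculus for $R$ was developed by Tudor \cite{Tud}, Arras \cite{Arr}, and \v{C}oupek, Duncan and Pasik-Duncan \cite{CDP}; a different centered integral appears in \cite{BF}. In \cite{CDP}, an It\^o formula is proved for processes that are sums of a Lebesgue integral, a Skorokhod integral against $R$, and a Skorokhod integral against a fractional Brownian motion $B$ of parameter $(H+1)/2$. That paper closes by asking about the existence and the properties of solutions to nonlinear equations with Rosenblatt noise. The natural equation in its class of processes is
\begin{equation}\label{eq}
x_t=x_0+\int_0^tb(x_r)\,dr+\int_0^t\varphi(x_r)\,\delta B_r+\int_0^t\sigma(x_r)\,\delta R_r .
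\end{equation}

Nonlinear Skorokhod equations are difficult even for Gaussian integrators, because each Picard iteration loses a Malliavin derivative. Linear diffusion coefficients are treated in \cite{NT,JM}. For nonlinear ones, the method of characteristics gives solutions up to a random time; see Buckdahn \cite{Buc} and Hu \cite{Hu}. No published existence result, even a local one, seems to be available for \eqref{eq} with nonlinear $\sigma$. With $\xi=\dot B$ and a fractional stochastic derivative $\nabla_r$, the equation formally reads
\[
\partial_rx=b(x)+(\xi_r-\nabla_r)\varphi(x)+(\xi_r-\nabla_r)^2\sigma(x).
\]
This is a nonlinear diffusion equation on Wiener space. At each time it diffuses in a single direction, that direction lies outside the Cameron--Martin space, and the lower-order coefficients are only distributions in time.

The main result, Theorem~\ref{main}, gives global existence and uniqueness for \eqref{eq} in the whole range $1/2<H<1$, under the following assumption.
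\begin{itemize}
\item[(A)] The derivative $\sigma'$ is strictly positive. The functions $b,\varphi,\sigma$ and $a=\sqrt{\sigma'}$ are smooth and bounded together with all their derivatives, and $|\varphi|\le Ca$.
\end{itemize}
For example, $\sigma=\arctan$ or $\sigma=\tanh$ with $\varphi=0$ is allowed. Two features of the result should be pointed out.
\begin{itemize}
\item Uniqueness holds in a class that is defined without any approximation. Its members, called entropy solutions, satisfy the It\^o formula in expectation as an inequality for convex functionals.
\item The sign of $\sigma'$ matters. If solutions of \eqref{eq} obey a comparison principle, then $\sigma$ is nondecreasing (Proposition~\ref{nec}).
\end{itemize}

The proof draws on the theory of conservation laws. It uses Kruzhkov's doubling of variables \cite{Kru}, Perthame's treatment of weak limits \cite{Per}, and the parabolic dissipation of Chen and Perthame \cite{CP}. Test functions that are transported along rough characteristics over short intervals come from Lions, Perthame and Souganidis \cite{LPS} and Gess and Souganidis \cite{GS}. Ornstein--Uhlenbeck smoothing replaces convolution, as in Ambrosio and Figalli \cite{AF}. The argument has three steps.
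\begin{description}
\item[Step 1.] Finite-dimensional approximations are shown to satisfy the It\^o inequality asymptotically.
\item[Step 2.] Two solutions are evaluated on two highly correlated copies of the noise. On an interval of length $\ell$, a test function is built that cancels all first-order and zero-order terms of the doubled equation. It solves a Young equation in a Hilbert space, and it leaves an error of order $\ell^{H+1/2}$.
\item[Step 3.] The errors are summed over $T/\ell$ intervals. The sum vanishes with $\ell$ because $H>1/2$, and this gives both compactness and uniqueness.
\end{description}

Section~\ref{s2} contains preliminaries. Entropy solutions and their approximations are introduced in Section~\ref{s3}. The main theorem is proved in Section~\ref{s4}, and the comparison principle is discussed in Section~\ref{s5}.

\section{Preliminaries}\label{s2}

Throughout, $H\in(1/2,1)$, $\theta\in(1/2,H)$ and $T>0$ are fixed, and $I=[s,t]\subset[0,T]$ is an interval of length $\ell$. The constants in $\lesssim$ and the constants $C$ may depend on these three parameters, on the coefficients, and on $L^2$ bounds for the processes considered. They do not depend on $\ell$ or on any approximation parameter.

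\subsection{Fractional stochastic derivatives}

Let $W$ be an isonormal process over $\HH=L^2(\R)$ that generates the underlying $\sigma$-algebra. Let $(\mathcal F_t)$ be the filtration of the associated two-sided Wiener process, and let $D$ be the Malliavin derivative \cite{Nua}. Denote by $\mathcal S$ the smooth cylindrical variables whose derivatives have polynomial growth. Put $k_r(y)=c_H(r-y)_+^{H/2-1}$ and
\[
R_t=I_2\Big(\int_0^tk_r\otimes k_r\,dr\Big),\qquad B_t=W\Big(\int_0^tk_r\,dr\Big),
\]
where $c_H$ is chosen so that $\E R_1^2=1$. Then $R$ is the Rosenblatt process, and $B$ is a constant multiple of the fractional Brownian motion in \cite{CDP}. Although $k_r\notin\HH$, the integral $\int k_rk_{r'}\,dy$ is a constant multiple of $|r-r'|^{H-1}$.

\begin{lemma}\label{trace}
Let $\mathbb K$ be a separable Hilbert space, $j\in\{1,2\}$ and $M\in\mathbb K\otimes\HH^{\otimes j}$. Then $r\mapsto Mk_r^{\otimes j}$ is defined in $L^2(I;\mathbb K)$, and
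\[
\int_I\|Mk_r^{\otimes j}\|^2dr\lesssim\ell^{1+j(H-1)}\|M\|^2 .
\]
\end{lemma}
\begin{proof}
For $f\in L^2(I)$, the squared norm of $\int_If(r)k_r^{\otimes j}dr$ is a multiple of $\iint f(r)f(r')|r-r'|^{j(H-1)}$. By Schur's test it is $\lesssim\ell^{1+j(H-1)}\|f\|^2$. Take the adjoint and tensorize with $\mathbb K$.
\end{proof}

Thus $\nabla_rF=(DF)k_r$ and $\nabla_r^2F=(D^2F)k_r^{\otimes2}$ are defined for almost every $r$. Up to constants they are the fractional stochastic derivatives of \cite{Arr,CDP}. The Skorokhod integrals are their adjoints:
\begin{equation}\label{dual}
\E\Big[F\int g_r\,\delta B_r\Big]=\E\int g_r\nabla_rF\,dr,\qquad
\E\Big[F\int g_r\,\delta R_r\Big]=\E\int g_r\nabla_r^2F\,dr,\qquad F\in\mathcal S .
\end{equation}

Fix an orthonormal basis $(e_i)\subset C_c^\infty(\R)$ of $\HH$, and let $P_m$ be the projection onto the first $m$ vectors. The function $r\mapsto k_r^m=P_mk_r$ is smooth. Let $\nabla_r^m$ be the derivative along $k_r^m$, and put
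\[
\xi_r^m=W(k_r^m),\qquad\delta_r^m=\xi_r^m-\nabla_r^m,\qquad R_t^m=\int_0^t\wick{(\xi_r^m)^2}\,dr .
\]
Colons denote Wick products, and $\delta_r^m$ is the adjoint of $\nabla_r^m$. Lemma~\ref{trace} holds for $k^m$ with the same constant, and $M(k^m)^{\otimes j}\to Mk^{\otimes j}$ in $L^2(I;\mathbb K)$.

\subsection{Quadratic vectors and regular fields}

A \emph{quadratic vector} $\Z$ is a random element of a separable Hilbert space that belongs to the sum of the chaoses of order at most two. Hypercontractivity gives $\|\Z\|_{L^p}\le(p-1)\|\Z\|_{L^2}$ for $p\ge2$. Together with Lemma~\ref{trace}, it gives
\begin{equation}\label{der}
\int_I\|\nabla_r\Z\|_{L^p}^2dr\lesssim_p\ell^H\|\Z\|_{L^2}^2,\qquad
\int_I\|\nabla_r^2\Z\|\,dr\lesssim\ell^H\|\Z\|_{L^2}.
\end{equation}

Hilbert-valued paths on $I$, taken modulo constants, are given the Hilbert norm
\[
\|\z\|_I^2=\ell^{2\theta-1}\iint_{I^2}\frac{\|\z_r-\z_{r'}\|^2}{|r-r'|^{1+2\theta}}\,dr\,dr'.
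\]
By the embedding theorem of \cite{FV}, the $1/\theta$-variation of $\z$ on $J\subset I$ is $\lesssim(|J|/\ell)^{\theta-1/2}\|\z\|_I$. If $\E\|\Z_r-\Z_{r'}\|^2\lesssim|r-r'|^{2H}$, then $\E\|\Z\|_I^2\lesssim\ell^{2H}$. This applies to $R$ and, uniformly in $m$, to $R^m$. In particular, for each $C$ one has $\E\exp(C\|R^m\|_I)\le2$ once $\ell$ is small.

A \emph{regular field} on $I$ is a random field $F(r,v)=\mathsf F(r,v,\Z)$, $v\in\R$, where $\Z$ is a quadratic vector and $\mathsf F$ is smooth in $(v,\z)$. Here $\mathsf F$ and each of its derivatives must be continuous in $(r,v,\z)$ and bounded by an expression of the form $C(1+|v|)(1+\|\z\|)^C$. For such a field, put
\[
\nabla F(r,v)=\mathsf F_\z\nabla_r\Z,\qquad\nabla^2F(r,v)=\mathsf F_\z\nabla_r^2\Z+\mathsf F_{\z\z}(\nabla_r\Z,\nabla_r\Z).
\]
Lemma~\ref{trace} and \eqref{der} imply the following.
\begin{itemize}
\item[(C)] Let $\Z^m\to\Z$ in $L^2$ and $p<\infty$. Then $\nabla_r^m\mathsf F(r,v,\Z^m)\to\nabla F$ in $L^p(\Omega;L^2(I))$, and $(\nabla_r^m)^2\mathsf F(r,v,\Z^m)\to\nabla^2F$ in $L^1(I;L^p(\Omega))$. Both limits are uniform in $v$ after division by $1+|v|$.
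\end{itemize}
Hence $\nabla F$ and $\nabla^2F$ do not depend on the representation of $F$.

\section{Entropy solutions}\label{s3}

\subsection{Definitions}

\begin{definition}\label{sol}
A measurable process $x$ with $\sup_{t\le T}\E x_t^2<\infty$ is a \emph{solution} of \eqref{eq} if
\[
\E[F(x_t-x_0)]=\E\int_0^t\big(b(x_r)F+\varphi(x_r)\nabla_rF+\sigma(x_r)\nabla_r^2F\big)dr,\qquad t\le T,\ F\in\mathcal S .
\]
\end{definition}

The stochastic integrals are thus understood through \eqref{dual}, and their sum is square integrable. If $\varphi=0$, the definition says exactly that $\sigma(x)$ is Skorokhod integrable in the sense of \cite[Definition~5]{CDP} and that \eqref{eq} holds almost surely.

The test objects are convex random functions that themselves have a differential of the type considered in \cite{CDP}. Subscripts $v$ denote derivatives in $v$.

\begin{definition}
An \emph{entropy} on $I$ is a regular field $\eta$ that is convex in $v$ and has the following properties.
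\begin{itemize}
\item[(E1)] For all $r\in I$ and $v\in\R$, in the sense of \eqref{dual},
\[
\eta(r,v)=\eta(s,v)+\int_s^r\eta^0(r',v)\,dr'+\int_s^r\eta^1(r',v)\,\delta B_{r'}+\int_s^r\eta^2(r',v)\,\delta R_{r'} .
\]
\item[(E2)] The field $\eta^2$ is regular, and $\eta^2_v=-\sigma\eta_{vv}$.
\item[(E3)] The field $\eta^0$ is continuous in $v$, and $\eta^1$ is $C^1$ in $v$. For some constant $K$, $\eta_{vv}=\eta^1_v=0$ when $|v|\ge K$. Moreover,
\[
\sup_v\frac{|\eta^0|}{1+|v|}\in L^1(I;L^2(\Omega)),\qquad
\sup_v\Big(\frac{|\eta^1|}{1+|v|}+|\eta^1_v|\Big)\in L^3(\Omega;L^2(I)).
\]
\end{itemize}
Its \emph{production} is the following function of $(r,v,z)\in I\times\R^2$:
\[
\Pi_\eta=\eta^0+b\eta_v+\varphi\nabla\eta_v+\sigma\nabla^2\eta_v+(\eta^1_v+\varphi\eta_{vv}+2\sigma\nabla\eta_{vv})z-\sigma'\eta_{vv}z^2 .
\]
\end{definition}

For a smooth solution, $\Pi_\eta(r,x_r,\nabla_rx_r)$ is the drift that the It\^o formula assigns to $\E\eta(r,x_r)$. Condition (E2) makes the second derivative $\nabla_r^2x_r$ cancel.

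\begin{definition}
A measurable process $x$ with $\sup_{t\le T}\E x_t^2<\infty$ is an \emph{entropy solution} if there is a process $z$ with $a(x)z\in L^{3/2}(\Omega;L^2(0,T))$ such that
\begin{equation}\label{ito}
\E\eta(r,x_r)-\E\eta(s,x_s)\le\E\int_s^r\Pi_\eta(r',x_{r'},z_{r'})\,dr',\qquad r\in I,
\end{equation}
for every interval $I$ and every entropy $\eta$ on $I$.

A sequence $(u^m,z^m)$ is \emph{asymptotically entropic} if $\sup_{m,t}\E(u_t^m)^2<\infty$ and, for each entropy, it satisfies \eqref{ito} up to an error that tends to zero uniformly in $r\in I$.
\end{definition}

The choice $\eta=\pm Fv$ shows that an entropy solution is a solution. Entropies will be constructed by means of the next lemma.

\begin{lemma}\label{path}
Let $\eta,Y^1,Y^2$ be regular fields built on $\Z$, with $Y^2_v=-\sigma\eta_{vv}$. Let $\Z^N\to\Z$ in $L^2$, where $\Z^N$ depends only on $W(e_1),\dots,W(e_N)$. Suppose that the same fields built on $\Z^N$ satisfy
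\[
\partial_r\eta=Y^{0,N}+\xi^NY^1+\wick{(\xi^N)^2}\,Y^2,
\]
and that $Y^{0,N}\to Y^0$ in $L^1(I;L^2(\Omega))$, uniformly in $v$ after division by $1+|v|$. Then (E1) and (E2) hold with $\eta^2=Y^2$, $\eta^1=Y^1+2\nabla Y^2$ and $\eta^0=Y^0+\nabla Y^1+\nabla^2Y^2$. Furthermore,
\begin{equation}\label{prod}
\Pi_\eta=Y^0+b\eta_v+\nabla(Y^1+\varphi\eta_v)+\nabla^2(Y^2+\sigma\eta_v)+(Y^1_v+\varphi\eta_{vv})z-\sigma'\eta_{vv}z^2 .
\end{equation}
\end{lemma}
\begin{proof}
Use $\xi^N=\delta^N+\nabla^N$ and $\wick{(\xi^N)^2}=(\delta^N)^2+2\delta^N\nabla^N+(\nabla^N)^2$. Test against $F\in\mathcal S$ and pass to the limit by (C). Formula \eqref{prod} follows by substitution.
\end{proof}

The simplest examples come from the flow $\Phi_\varrho$ of the vector field $\sigma$. Let $j$ be smooth with $j(0)=0$, $0\le j'\le1$ and $|j''|+|j'''|\lesssim1$, and put $V(v,\varrho)=\int_0^vj(\Phi_\varrho(w))\,dw$. Since $\sigma(\Phi_\varrho(v))=\sigma(v)\Phi_\varrho'(v)$,
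\begin{equation}\label{V}
\begin{gathered}
V_{v\varrho}=\sigma V_{vv},\qquad V_{vv}=j'(\Phi_\varrho)\Phi_\varrho',\qquad e^{-C|\varrho|}\le\Phi_\varrho'\le e^{C|\varrho|},\\
|V_v|\lesssim|v|+|\varrho|,\qquad|\partial_\varrho^iV|\lesssim|v|,\qquad|\partial_\varrho^iV_v|\lesssim1\qquad(i=1,2,3).
\end{gathered}
\end{equation}
The field $V(v,R_s-R_r)$ therefore has a differential as in Lemma~\ref{path}, with $Y^0=Y^1=0$ and $Y^2=-V_\varrho$.

\subsection{Galerkin approximations}

Let $y=(W(e_i))_{i\le m}$. Given $x_0\in L^2(\Omega)$, choose $x_0^m\in C_b^\infty(\R^m)$ with $x_0^m(y)\to x_0$ in $L^2$. With $\nu=m^{-2}$, consider
\begin{equation}\label{gal}
\partial_rx^m=b(x^m)+\delta_r^m\varphi(x^m)+(\delta_r^m)^2\sigma(x^m)+\nu(\Delta-y\cdot D)x^m\quad\text{on }[0,T]\times\R^m .
\end{equation}

\begin{lemma}\label{exist}
Equation \eqref{gal} has a smooth solution which, together with all its derivatives, grows at most polynomially in $y$.
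\end{lemma}
\begin{proof}
Write $k=k_r^m$ and $\xi=k\cdot y$. The equation is
\[
\partial_rx=\operatorname{div}\big((\sigma'(x)k\otimes k+\nu)Dx\big)-\nu y\cdot Dx-\operatorname{div}\big((2\xi\sigma(x)+\varphi(x))k\big)+(\xi^2+|k|^2)\sigma(x)+\xi\varphi(x)+b(x).
\]
Replace $y$ in the coefficients by a bounded smooth truncation of it. The resulting uniformly parabolic problem has a bounded smooth solution \cite[Chapter~V, \S8]{LSU}.

Regard this problem as a linear equation with measurable coefficients. As $b,\varphi,\sigma$ are bounded, its source terms are $O(1+|y|^2)$. Multiplication by $x(1+|y|^2)^{-m-2}$ gives a weighted $L^2$ bound that does not depend on the truncation. Now apply the local boundedness, H\"older and Schauder estimates \cite[Chapters~III and~IV]{LSU} on cylinders whose radius is a negative power of $1+|y|$. They give polynomial bounds for all derivatives, again independent of the truncation. The truncation is removed by the Arzel\`a--Ascoli theorem.
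\end{proof}

Put $z_r^m=\nabla_r^mx_r^m$ and $\mu^m=\sigma'(x^m)(z^m)^2+\nu|Dx^m|^2$.

\begin{lemma}\label{energy}
The sequence $(x^m,z^m)$ is asymptotically entropic, and $\sqrt{\mu^m}$ is bounded in $L^{3/2}(\Omega;L^2(0,T))$. For small $\ell$ and $r\in I$,
\begin{equation}\label{en}
\E\Big[e^{-C\|R^m\|_I}\int_s^r\mu^m\,dr'\Big]\le\E(x_s^m)^2-\E(x_r^m)^2+C\ell^H .
\end{equation}
\end{lemma}
\begin{proof}
Write $x,z$ for $x^m,z^m$. Let $\eta$ be an entropy and $\beta$ a compactly supported mollifier. Test (E1) with the time-dependent variable $\beta(v-x_r)$, integrate by parts in $v$, and let $\beta$ tend to the Dirac mass. This gives
\begin{equation}\label{chain}
\E\eta(r,x_r)-\E\eta(s,x_s)=\E\int_s^r\big(\eta^0+\eta^1_vz+\eta^2_v(\nabla^m)^2x+\eta^2_{vv}z^2+\eta_v\partial_rx\big)dr',
\end{equation}
where the fields are evaluated at $v=x$. By \eqref{gal} and duality, $\E[\eta_v\partial_rx]$ is the expectation of
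\[
b\eta_v+\varphi(\nabla^m\eta_v+\eta_{vv}z)+\sigma\big((\nabla^m)^2\eta_v+2z\nabla^m\eta_{vv}+\eta_{vvv}z^2+\eta_{vv}(\nabla^m)^2x\big)-\nu\big(\eta_{vv}|Dx|^2+(D\eta_v,Dx)\big).
\]
Let $\Pi_\eta^m$ be the production with $\nabla^m$ in place of $\nabla$. Then (E2) yields
\begin{equation}\label{id}
\E\eta(r,x_r)-\E\eta(s,x_s)=\E\int_s^r\big(\Pi_\eta^m(r',x,z)-\nu\eta_{vv}|Dx|^2-\nu(D\eta_v,Dx)\big)dr'.
\end{equation}

For small $\ell$, the same computation applies to $\eta=V(v,\varrho)$ with $j(w)=w$ and $\varrho=R_s^m-R_r^m$. Indeed, the factors $e^{C|\varrho|}$ that occur are then square integrable. By \eqref{prod}, \eqref{V} and $|\varphi|\lesssim a$,
\[
\Pi_\eta^m\le C(1+|v|+|\varrho|)\big(1+|\nabla^m\varrho|^2+|(\nabla^m)^2\varrho|\big)+C\Phi_\varrho'-\tfrac12\sigma'\Phi_\varrho'z^2 .
\]
A Gaussian integration by parts gives
\[
\E(D\eta_v,Dx)=\E[2\varrho V_\varrho-V_{\varrho\varrho}|D\varrho|^2]=O(\|x\|_{L^2}).
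\]
Also $V(v,\varrho)\ge v^2/2-C|\varrho||v|$. Using \eqref{der} for the path $R^m$, one obtains \eqref{en} with last term $C(1+\sup_I\|x\|_{L^2})\ell^H$. Iteration over finitely many intervals bounds $\sup_{m,t}\|x_t^m\|_{L^2}$, and \eqref{en} follows. The bound on $\sqrt{\mu^m}$ follows from \eqref{en} by H\"older's inequality and the exponential moments of $\|R^m\|_I$.

Return to a general entropy in \eqref{id}. The second term is nonpositive and the third is $O(\sqrt\nu)$. The integral of $|\Pi_\eta^m-\Pi_\eta|$ tends to zero by (C), because $|z^m|\lesssim_K\sqrt{\mu^m}$ on $\{|x^m|\le K\}$.
\end{proof}

\section{A well-posedness theorem}\label{s4}

\begin{theorem}\label{main}
Let $H\in(1/2,1)$ and $T>0$, assume (A), and put $L=\sup b'$.
\begin{enumerate}
\item For every $x_0\in L^2(\Omega)$, equation \eqref{eq} has exactly one entropy solution $x$ on $[0,T]$, up to modification. It belongs to $C([0,T];L^p(\Omega))$ for $1\le p<2$, and it is adapted if $x_0$ is $\mathcal F_0$-measurable.
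\item Any two entropy solutions satisfy $\E(x_t-\bar x_t)_+\le e^{Lt}\,\E(x_0-\bar x_0)_+$.
\item For every choice of the basis $(e_i)$, $\sup_{t\le T}\E|x_t^m-x_t|\to0$.
\item Suppose that a solution belongs to $\mathbb D^{2,p}(H^\alpha(0,T))$ for some $\alpha>1/2$ and all $p<\infty$. Then it is the entropy solution, and \eqref{ito} holds with equality for $z_r=\nabla_rx_r$.
\end{enumerate}
\end{theorem}

The proof compares an arbitrary asymptotically entropic sequence $(u^m,z^m)$ with the Galerkin sequence $x^n$. Fix a smooth even function $\chi$ with $\one_{[-1,1]}\le\chi\le\one_{[-2,2]}$. In the next two subsections, $I$ is a fixed interval of small length $\ell$.

\subsection{The doubled operator}

Let $0<\eps<1/2$ and $\rho=\sqrt{1-\eps^2}$. Let $\tilde W$ be an independent copy of $W$, with expectation $\tilde\E$, and put
\[
\W=(W,\tilde W),\qquad\hat W=\rho W+\eps\tilde W .
\]
The first $n$ coordinates of $\tilde W$ and $\hat W$ are denoted by $\tilde y$ and $\hat y$. The symbols $\hat x,\hat z,\hat\mu,\hat\xi$ stand for $x^n,\nabla^nx^n,\mu^n,\xi^n$ evaluated at $\hat W$. Define operators from $\HH$ to $\HH\oplus\HH$ by
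\[
T_1h=(h,0),\qquad T_2h=(0,P_nh),\qquad T_3h=\big(\eps^{-1}(\rho P_n-1)h,\,P_nh\big),
\]
and write formally $\xi_i=\W(T_ik_r)$. Then $\xi_1=\xi$ and $\hat\xi=\xi_1+\eps\xi_3$.

Let $\Z$ be the path on $I$ whose components are the integrals over $[s,r]$ of
\[
1,\qquad\xi_i,\qquad\wick{\xi_i\xi_j},\qquad T_ik,\qquad\xi_jT_ik,\qquad T_ik\otimes T_jk\qquad(1\le i,j\le3).
\]
Apart from the first, each component is a multiple Wiener integral of order at most two, possibly Hilbert-valued, with kernel $T_i\int k$ or $(T_i\otimes T_j)\int k\otimes k$. Thus $\Z$ is a well-defined quadratic vector for the norm $\|\cdot\|_I$. It is the $L^2$ limit of the paths $\Z^N$, $N\ge n$, obtained by replacing $k$ with $k^N$.

As $n\to\infty$, the $T_i$ converge strongly to operators of norm at most $2$. By dominated convergence $\Z$ converges in $L^2$, and
\begin{equation}\label{size}
\E\|\Z\|_I^2\lesssim\ell^{2H}\qquad\text{for }n\ge n_0(\eps,I),
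\end{equation}
with a constant independent of $\eps$. Only such $n$ are considered below. Since $H>1/2$, hypercontractivity shows that $\mathbb P(\|\Z\|_I>\sqrt\ell/2)$ is smaller than every power of $\ell$ as $\ell\to0$.

The list of components is closed under shifts. Namely, $\Z(\W+h)=S_h\Z(\W)$, where $S_h$ is a linear operator that depends polynomially on $h$ and satisfies $\|S_h-1\|\lesssim\|h\|$ for $\|h\|\le1$. The same $S_h$ serves for every $\Z^N$.

Differential identities are first written at level $N$, that is, with $k^N$ in place of $k$, and the superscript is dropped. Introduce two real variables $w_1,w_2$, with derivatives $\partial_1,\partial_2$. A subscript $i$ on a coefficient means evaluation at $w_i$. Let $\nabla$ act on $W$ at fixed $\hat y$, and let $\hn$ differentiate in $\hat y$ along $k_r^n$ at fixed $W$. Put
\[
\cD=a_1\nabla+a_2\hn,\qquad A_1=\sigma_1\wick{\xi^2}+\varphi_1\xi+b_1,\qquad A_2=\sigma_2\wick{\hat\xi^2}+\varphi_2\hat\xi+b_2,
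\]
\[
\cA\Psi=\cD^2\Psi+2\hn\big((a_2^2\hat\xi-a_1a_2\xi)\Psi\big)+(\varphi_1'\nabla+\varphi_2'\hn)\Psi+A_1\partial_1\Psi+b_1'\Psi+\partial_2(A_2\Psi).
\]

Let $\gamma$ be the conditional density of $\hat y$ given $W$. Change to the variables $\W$, $w=w_1$ and $\tw=(w_2-w_1)/\eps$, and let $\nabla_{(i)}$ be the derivative in $\W$ along $T_ik$. Then
\[
\nabla=\nabla_{(1)}-\frac\rho\eps\nabla_{(2)},\quad\hn=\frac1\eps\nabla_{(2)},\quad\partial_1+\partial_2=\partial_w,\quad\nabla_{(1)}\gamma=0,\quad\nabla_{(2)}\gamma=-\xi_2\gamma .
\]
In particular $\cD=a_1\nabla_{(1)}+\lambda\nabla_{(2)}$ with $\lambda=(a_2-\rho a_1)/\eps$. Leibniz' rule gives
\begin{equation}\label{conj}
\cA(\gamma G)=\gamma\,(\cD^2G+\cT G),
\end{equation}
where $\cT$ is the first-order operator
\begin{align*}
\cT&=\varphi_1'\nabla_{(1)}+U\nabla_{(2)}-2\lambda\xi_2\cD+A_1\partial_w+\frac{A_2-A_1}{\eps}\,\partial_{\tw}+\big(\lambda^2\wick{\xi_2^2}-\wick{U\xi_2}+b_1'+\partial_2A_2\big),\\
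U&=2a_2^2\xi_3+2a_2\frac{a_2-a_1}{\eps}\,\xi_1+\frac{\varphi_2'-\rho\varphi_1'}{\eps}.
\end{align*}
Substitute $\hat\xi=\xi_1+\eps\xi_3$ in $A_2$. Each coefficient of $\cT$ becomes a linear combination of $1$, $\xi_i$ and $\wick{\xi_i\xi_j}$, and the coefficients of $\nabla_{(1)}$ and $\nabla_{(2)}$ involve only $1$ and $\xi_i$. The weights in these combinations are smooth functions of $(w,\tw)$. On $|\tw|\le5$ they are bounded with all their derivatives, \emph{uniformly in $\eps$}.

Put
\[
G^0=\chi(\ell w)\,\frac{\chi(\tw)}{\int\chi},\qquad G^1=\int_I\cT G^0\,dr .
\]
The function $G^1$ is linear in the scalar components of $\Z_t$, so it has a limit as $N\to\infty$, again denoted by $G^1$. Integrate $\cA(\gamma G^0/\eps)$ in $(w_2,\hat y)$. All terms with $\hn$ or $\partial_2$ are total derivatives, and $\gamma G^0/\eps$ integrates to $\chi(\ell w)$. Since $\cD^2G^0=0$, it follows that
\begin{equation}\label{marg}
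\tilde\E\int G^1d\tw=\ell b'(w)\chi(\ell w)+\ell\chi'(\ell w)\big(\sigma(w)(R_t-R_s)+\varphi(w)(B_t-B_s)+b(w)\ell\big).
\end{equation}

Write $[F]=\|\sup_{w,\tw}|F|\,\|_{L^2}$. By \eqref{size}, $[G^1]\lesssim\ell^H$.

\begin{lemma}\label{G}
There is a function $\cG(r,w,\tw,\z)\ge0$, smooth in $(w,\tw,\z)$ with bounded derivatives that are continuous in $r$, such that $\cG(\cdot,\Z^N)$ solves $(\partial_r+\cT)G=0$ at every level $N$. The field $G=\cG(\cdot,\Z)$ has the following properties.
\begin{itemize}
\item[(a)] It vanishes unless $\|\Z\|_I\le2\sqrt\ell$, $|\tw|\le3$ and $|w|\le2/\ell+1$. Moreover, $|\partial_wG|\lesssim\sqrt\ell$.
\item[(b)] $\int_I[\cD^2G_r]\,dr\lesssim\ell^{2H}$.
\item[(c)] $[G_t-G^0]+[G_s-G^0-G^1]\lesssim\ell^{2H}$, and $[G_r-G^0]\lesssim\ell^H$ for $r\in I$.
\end{itemize}
\end{lemma}
\begin{proof}
Follow the characteristic of $\cT$ that starts from $(\W,w,\tw)$ at time $r$. Write its first component as $\W+h$, and let $\Lambda$ be the integral of the zero-order coefficient along it. By the form of $\cT$ and the shift formula, $(h,w,\tw,\Lambda)$ solves a differential equation in a Hilbert space driven by the path $\Z^N(\W)$. Its vector field is polynomial in $h$ and does not depend on $N$. On $\{\|h\|\le1,\ |\tw|\le5\}$ it is bounded with all its derivatives, uniformly in $\eps$ and $n$.

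Consider this as a Young equation with an arbitrary driver $\z$. Suppose that $\|\z\|_I<4\sqrt\ell$ and that initially $|\tw|<4$. As $1/\theta<2$, Young's inequality shows that the Picard map is a smooth contraction on a ball of paths of finite $1/\theta$-variation. By the implicit function theorem (cf.\ \cite{LL}), the terminal value $(h_t,w_t,\tw_t,\Lambda_t)$ is a smooth function of $(w,\tw,\z)$ with uniformly bounded derivatives. These are continuous in $r$, because starting at $r$ amounts to using the driver $\z_{\cdot\vee r}$. The solution is constant when $\z=0$. Hence the displacement $(h_t,w_t-w,\tw_t-\tw,\Lambda_t)$ and its $w$-derivative are $O(\|\z\|_I)$.

On the indicated set, define
\[
\cG(r,w,\tw,\z)=G^0(w_t,\tw_t)\,\chi\big(\|S_{h_t}\z\|_I^2/\ell\big)\,e^{\Lambda_t},
\]
and put $\cG=0$ elsewhere. The displacement bound gives the support stated in (a), so the extension by zero is smooth. At level $N$, this is the formula of characteristics for $(\partial_r+\cT)G=0$ with terminal value $G^0\chi(\|\Z^N\|_I^2/\ell)$. The bound on $\partial_wG$ follows from the bound on the $w$-derivative of the displacement and from $|\partial_wG^0|\lesssim\ell$.

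If $\|\z\|_I\le\sqrt\ell/2$, the middle factor equals one, and the first two $\z$-derivatives of $\cG$ are $O(1)$. Elsewhere they are $O(1/\ell)$, and the corresponding event has probability smaller than every power of $\ell$. Estimate \eqref{der} holds for $\nabla_{(1)}$, $\nabla_{(2)}$ and their products, since $T_1$ and $T_2$ are contractions. The chain rule and \eqref{size} then give (b). Part (c) is Taylor's formula at $\z=0$, where $\cG=G^0$ and the differential of $\cG(s,\cdot)$, evaluated at $\Z$, is $G^1$.
\end{proof}

\subsection{An inequality on a short interval}

For $F$ supported in $|\tw|\le3$, put
\[
\cQ_r(F)=\E\tilde\E\iint\one_{\{w<u_r^m\}}\one_{\{w+\eps\tw>\hat x_r\}}F\,dw\,d\tw .
\]
The variable $w$ ranges over a set of length at most $|u_r^m|+|\hat x_r|+3$, so $|\cQ_r(F)|\lesssim[F]$.

\begin{lemma}\label{local}
There are numbers $0\le\cE_r\lesssim1$, which depend on $m,n,\ell$ but not on $\eps$ or on the position of $I$, such that
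\[
\cQ_r(G_r)\le\cQ_s(G_s)+\sqrt\ell\,(\cE_s-\cE_r)+C\ell^{H+1/2}+o(1),\qquad r\in I .
\]
The term $o(1)$ tends to zero uniformly in $r$ as first $m\to\infty$ and then $n\to\infty$.
\end{lemma}
\begin{proof}
\emph{Step 1: the doubled field.} Put $\Psi=\gamma G/\eps$ and
\[
\br{\Psi}=\int\one_{\{w_1<v\}}\one_{\{w_2>\hat x_r\}}\Psi\,dw_1\,dw_2\,d\hat y,\qquad\eta(r,v)=\br{\Psi}.
\]
Then $\E\eta(r,u_r^m)=\cQ_r(G_r)$. The path $\Z$ is a polynomial in $\tilde y$ whose coefficients are quadratic vectors in $W$. By Lemmas~\ref{exist} and~\ref{G}, $\eta$ is therefore a regular field. So are
\[
Y^1=\br{2a_1a_2\hn\Psi-\varphi_1\partial_1\Psi},\qquad Y^2=-\br{\sigma_1\partial_1\Psi}.
\]
Note that $c(v)\eta_v=\br{\partial_1(c_1\Psi)}$ for every smooth function $c$. It follows that
\[
Y^2_v=-\sigma\eta_{vv},\qquad Y^2+\sigma\eta_v=\br{a_1^2\Psi},\qquad Y^1+\varphi\eta_v=\br{2a_1a_2\hn\Psi+\varphi_1'\Psi}.
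\]

By \eqref{gal} and the chain rule, $q=\one_{\{w_2>\hat x\}}$ satisfies, in the sense of distributions,
\[
\partial_rq=a_2^2\hn^2q-(2a_2^2\hat\xi+\varphi_2')\hn q-A_2\partial_2q+n^{-2}(\Delta_{\hat y}-\hat y\cdot D_{\hat y})q-\partial_2(\hat\mu\,\partial_2q),
\]
where $\partial_2q$ is the Dirac mass at $w_2=\hat x$. At level $N$, define $Y^0=\partial_r\eta-\xi Y^1-\wick{\xi^2}\,Y^2$. Use the equation for $q$ and integrate by parts in $(w_2,\hat y)$. The right-hand side of \eqref{prod} becomes
\begin{equation}\label{key}
\br{(\partial_r+\cA)\Psi}+\mathcal V+\int\one_{\{w_1<v\}}\hat\mu\,(\partial_2\Psi)(w_1,\hat x)\,dw_1d\hat y+2a(v)z\int a(\hat x)\hat z\,\Psi(v,\hat x)\,d\hat y-\sigma'(v)\eta_{vv}z^2,
\end{equation}
where $\mathcal V=n^{-2}\br{\Delta_{\hat y}\Psi+\operatorname{div}_{\hat y}(\hat y\Psi)}$. By \eqref{conj} and Lemma~\ref{G}, the first term equals $\br{\gamma\cD^2G/\eps}$.

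Comparing \eqref{key} at $z=0$ with \eqref{prod} expresses $Y^0$ through terms that converge as $N\to\infty$, by (C) and its analogue for $\nabla_{(1)},\nabla_{(2)}$. Thus Lemma~\ref{path} applies. The field $\eta$ has all the properties of an entropy except possibly convexity, and $\Pi_\eta$ is the limit of \eqref{key}.

Write $\partial_2=\partial_w-\partial_1$ in the third term of \eqref{key}, and use
\begin{equation}\label{conv}
\eta_{vv}=\int\Psi(v,\hat x)\,d\hat y+\int\one_{\{w_2>\hat x\}}(\partial_w\Psi)(v,w_2)\,dw_2\,d\hat y .
\end{equation}
The terms that contain $\Psi(v,\hat x)$ add up to at most
\[
-\int\big(a(v)z-a(\hat x)\hat z\big)^2\Psi(v,\hat x)\,d\hat y\le0,
\]
because $\hat\mu\ge a(\hat x)^2\hat z^2$. Let $E=\{\|R\|_I\le2\sqrt\ell,\ |v|\le2/\ell+1\}$. By \eqref{conv} and Lemma~\ref{G}(a),
\begin{equation}\label{b1}
\begin{aligned}
\eta_{vv}&\ge-C\sqrt\ell\,\one_E,\\
\Pi_\eta&\le C\sqrt\ell\,\one_E\sigma'z^2+C\tilde\E\Big[(1+|v|+|\hat x|)\sup_{w,\tw}|\cD^2G|+\sqrt\ell\,\hat\mu\,\one_{\{\|\Z\|_I\le2\sqrt\ell\}}\Big]+|\mathcal V| .
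\end{aligned}
\end{equation}
Differentiating $\gamma G$ twice in $\hat y$ produces at most a factor of order $n$ in $L^1$. Hence $\E\sup_v|\mathcal V|\le C_{\eps,\ell}/n$.

\emph{Step 2: a convex correction.} Take $j(w)=\int_0^w\chi(\ell w'/3)\,dw'$ in the definition of $V$, and put
\[
\bar\eta(r,v)=\chi(\|R\|_I^2)\,V(v,R_s-R_r).
\]
By Lemma~\ref{path}, applied with the paths $R^N$, this is an entropy. By \eqref{V}, \eqref{prod} and $|\varphi|\lesssim a$,
\begin{equation}\label{b2}
\bar\eta_{vv}\ge\tfrac12\one_E,\qquad
\Pi_{\bar\eta}\le C(1+|v|)\big(1+\|\nabla_rR\|_I^2+\|\nabla_r^2R\|_I\big)-\tfrac14\one_E\sigma'z^2 .
\end{equation}
Furthermore, $|V(v,\varrho)-V(v,0)|\lesssim|\varrho||v|$ and $0\le V(v,0)\lesssim\min(v^2,|v|/\ell)$. Therefore
\begin{equation}\label{b3}
|\E\bar\eta(r,u_r^m)-\E V(u_r^m,0)|\lesssim\ell^H .
\end{equation}

\emph{Step 3: conclusion.} For a large constant $C_1$, the field $\eta+C_1\sqrt\ell\,\bar\eta$ is convex, so it is an entropy. When \eqref{b1} and \eqref{b2} are added, the coefficient of $z^2$ is nonpositive and can be dropped. Apply \eqref{ito} to $u^m$, with its error that vanishes as $m\to\infty$.

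The term with $\cD^2G$ contributes $O(\ell^{2H})$ by Lemma~\ref{G}(b). The first term in \eqref{b2} contributes $O(\ell^{3/2})$ by \eqref{der}. On $\{\|\Z\|_I\le2\sqrt\ell\}$ the path $R^n(\hat W)$ has norm $O(1)$. By \eqref{en}, the term with $\hat\mu$ therefore contributes at most
\[
C_2\sqrt\ell\,\big(\E(x_s^n)^2-\E(x_r^n)^2+C\ell^H\big).
\]
In view of \eqref{b3}, the lemma holds with $\cE_r=C_1\E V(u_r^m,0)+C_2\E(x_r^n)^2$.
\end{proof}

\subsection{Comparison of weak limits}

\begin{proposition}\label{comp}
Let $(u^m,z^m)$ be asymptotically entropic with $u_0^m\to u_0$ in $L^2$, and let $x^n$ be the Galerkin sequence for $x_0$. Let $\tau_m\to\tau$ in $[0,T]$. Suppose that, along subsequences, $\one_{\{w<u_{\tau_m}^m\}}\to f$ and $\one_{\{w<x_\tau^n\}}\to g$ weakly$^*$ in $L^\infty(\Omega\times\R)$. Then
\[
\E\int f(1-g)\,dw\le e^{L\tau}\E(u_0-x_0)_+,\qquad\E\int g(1-f)\,dw\le e^{L\tau}\E(x_0-u_0)_+ .
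\]
\end{proposition}
\begin{proof}
Partition $[0,T]$ by the points $t_i=i\ell$, where $\ell=2^{-J}T$. Pass to further subsequences so that $\tau_m$ is monotone, and so that for every $J$ and $i$ the numbers $\cE_{t_i}$ have iterated limits $\cE_i$ and the indicators at time $t_i$ have weak$^*$ limits $f_i,g_i$. Put
\[
Q_i=\E\int f_i(1-g_i)\chi(\ell w)\,dw .
\]

On $I=[t_i,t_{i+1}]$, Lemmas~\ref{local} and~\ref{G}(c) give
\[
\cQ_t(G^0)\le\cQ_s(G^0)+\cQ_s(G^1)+\sqrt\ell\,(\cE_s-\cE_t)+C\ell^{H+1/2}+o(1).
\]
Let $m\to\infty$ and then $n\to\infty$. The functions $G^0,G^1$ have compact support in $(w,\tw)$, and $G^1$ converges in $L^2$ as $n\to\infty$. Thus the two indicators in $\cQ$ are replaced by $f_i(W,w)$ and $1-g_i(\hat W,w+\eps\tw)$, with $i+1$ in place of $i$ at time $t$.

Now let $\eps\to0$. Then $g_i(\hat W,w+\eps\tw)\to g_i(W,w)$ in $L^2$ on compact sets of $(w,\tw)$, as is seen by approximating $g_i$ with bounded continuous cylindrical functions. Since $[G^1]\lesssim\ell^H$ uniformly in $\eps$, this replacement can be made in every term. After it, only $\tilde\E\int G^1d\tw$ matters, and this is given by \eqref{marg}.

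The first term of \eqref{marg} contributes at most $L\ell Q_i$. The second contributes $O(\ell^{1+H})$, because $\int f_i(1-g_i)\,dw$ is bounded in $L^2(\Omega)$. Consequently
\[
Q_{i+1}+\sqrt\ell\,\cE_{i+1}\le(1+L\ell)\big(Q_i+\sqrt\ell\,\cE_i\big)+C\ell^{H+1/2}.
\]

One of the intervals $[t_i,t_{i+1}]$ contains $\tau$ and all $\tau_m$ with $m$ large. On it, apply Lemma~\ref{local} with $r=\tau_m$ and use $[G_r-G^0]\lesssim\ell^H$. Taking the same limits gives $\E\int f(1-g)\chi(\ell w)\,dw\le Q_i+C\sqrt\ell$. Since $Q_0\le\E(u_0-x_0)_+$,
\[
\E\int f(1-g)\chi(\ell w)\,dw\le(1+L\ell)^i\,\E(u_0-x_0)_++C\ell^{H-1/2}.
\]
Let $\ell\to0$ to obtain the first inequality.

The second follows from the first by the reflection $v\mapsto-v$. It replaces each coefficient $c(v)$ by $-c(-v)$, preserves (A) and $L$, and maps entropies to entropies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
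\emph{Convergence.} By Lemma~\ref{energy}, Proposition~\ref{comp} applies with $u^m=x^m$. It gives $f=fg=g$ for all subsequential limits $f$ and $g$. Hence there is only one limit, and it takes the values $0$ and $1$. It is nonincreasing in $w$, so by the $L^2$ bound it equals $\one_{\{w<x_\tau\}}$ for some $x_\tau\in L^2(\Omega)$.

Weak$^*$ convergence of indicators to an indicator is convergence in $L^1_{\mathrm{loc}}$. Together with the $L^2$ bound and the identity $\int|\one_{\{w<u\}}-\one_{\{w<v\}}|\,dw=|u-v|$, this shows that $x_{\tau_m}^m\to x_\tau$ in $L^1$ whenever $\tau_m\to\tau$. Thus $x$ is continuous in $L^1$ and the convergence is uniform in time. By interpolation, the same holds in $L^p$ for $p<2$.

\emph{Existence.} Along a subsequence, $a(x^m)z^m$ converges weakly in $L^{3/2}(\Omega;L^2(0,T))$. Write the limit as $a(x)z$. The terms of \eqref{ito} without $z$ converge by uniform integrability. The coefficient of $z^m$, divided by $a(x^m)$, converges in $L^3(\Omega;L^2(I))$ by (E3) and dominated convergence. For the quadratic term, use
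\[
-\eta_{vv}(az^m)^2\le\eta_{vv}(Y^2-2Yaz^m)
\]
with a bounded process $Y$, pass to the limit, and then let $Y$ run through the truncations of $a(x)z$. Hence $x$ is an entropy solution.

\emph{Uniqueness and stability.} An entropy solution $u$ defines a constant asymptotically entropic sequence. Proposition~\ref{comp} gives $\E(u_\tau-x_\tau)_\pm\le e^{L\tau}\E(u_0-x_0)_\pm$. This proves uniqueness and part 2. The notion of an entropy solution does not involve the basis, so part 3 follows.

\emph{Adaptedness.} Fix $t$, and choose a basis in which each $e_i$ is supported in $(-\infty,t)$ or in $(t,\infty)$. For $r\le t$, the vectors of the second kind are orthogonal to $k_r$. If $x_0$ is $\mathcal F_0$-measurable, then $x^m$ can be constructed on $[0,t]$ as a function of the coordinates of the first kind. By uniqueness on $[0,t]$, $x_t$ is $\mathcal F_t$-measurable.

\emph{Regular solutions.} Let $x$ be as in part 4. Let a bar denote conditional expectation given $W(e_1),\dots,W(e_m)$. Definition~\ref{sol} gives
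\[
\partial_r\bar x=\overline{b(x)}+\delta_r^m\overline{\varphi(x)}+(\delta_r^m)^2\overline{\sigma(x)} .
\]
By density, (E1) extends to test variables that lie in all the spaces $\mathbb D^{2,p}$. Thus \eqref{chain} holds for $\bar x$, and its last term is transformed by duality as before. Apply Lemma~\ref{trace} with $\mathbb K=H^\alpha(0,T)\subset C[0,T]$. It shows that $\nabla_r\bar x_r\to\nabla_rx_r$ and $\nabla_r^2\bar x_r\to\nabla_r^2x_r$ in $L^p(\Omega;L^2(0,T))$. In the limit the terms with $\nabla_r^2x_r$ cancel by (E2), and \eqref{ito} results with equality.
\end{proof}

\section{An application}\label{s5}

Part 2 of Theorem~\ref{main} contains a comparison principle: if $x_0\le\bar x_0$, then $x_t\le\bar x_t$ almost surely for every $t$. No sign condition is needed for the corresponding pathwise equation. For the Skorokhod equation it is unavoidable, whatever rule is used to select solutions.

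\begin{proposition}\label{nec}
Let $b,\varphi,\sigma$ be bounded and Lipschitz. Suppose that a solution of \eqref{eq}, continuous in $L^1$ at $t=0$, is assigned to every bounded initial value, and that this assignment preserves order. Then $\sigma$ is nondecreasing.
\end{proposition}
\begin{proof}
Let $v<\bar v$, and let $x,\bar x$ be the solutions that start from these constants. Choose $h\in C_c^\infty(\R)$ such that the continuous function $\kappa_r=\int hk_r$ does not vanish at $r=0$. Given $\eps>0$, choose a partition $\Omega_1,\dots,\Omega_J$ of $\Omega$ and constants $c_i$ with $\sum_i\E[(W(h)-c_i)^2\one_{\Omega_i}]\le\eps$.

Let $x^{(i)}$ start from $v+(\bar v-v)\one_{\Omega_1\cup\dots\cup\Omega_i}$, so that $x^{(0)}=x$ and $x^{(J)}=\bar x$. Put
\[
M(t)=\sum_{i=1}^J\E\big[(W(h)-c_i)^2(x_t^{(i)}-x_t^{(i-1)})\big]\ge0 .
\]
The variables $(W(h)-c_i)^2$ all have the same second derivative $2\kappa_r^2$, so the terms with $\sigma$ telescope. Definition~\ref{sol} and the Cauchy--Schwarz inequality give
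\[
M(t)\le\eps(\bar v-v)+C\int_0^t\big(M+\sqrt M\big)dr+2\int_0^t\kappa_r^2\,\E[\sigma(\bar x_r)-\sigma(x_r)]\,dr,
\]
with $C$ independent of the partition. By Gronwall's lemma, $M(t)\le C(\eps+t)$. Insert this bound on the right, use $M(t)\ge0$, and let $\eps\to0$. Dividing by $t$ and letting $t\to0$ yields $\sigma(\bar v)\ge\sigma(v)$.
\end{proof}

\begin{remark}
Some restriction on the growth of $\sigma$ is also needed for global square-integrable solutions. Let $b=\varphi=0$, $\sigma(v)=cv$ with $c\ne0$, and $x_0=1$. Testing with exponentials gives, for $h\in\HH$ and $\zeta\in\{1,i\}$,
\[
\E[x_te^{\zeta W(h)}]=\exp\Big(\zeta^2\Big(\tfrac12\|h\|^2+c\int_0^t(h,k_r)^2dr\Big)\Big).
\]
The norm of the quadratic form $\int_0^t(h,k_r)^2dr$ is proportional to $t^H$. For large $t$, the formula is therefore incompatible with $x_t\in L^2$ when $c>0$, and even with $x_t\in L^1$ when $c<0$.
\end{remark}

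\section{A concluding remark}

For increasing $\sigma$, the existence question raised in \cite{CDP} has a positive answer for every Hurst parameter, and an It\^o inequality determines the solution. The process $z$ in that inequality takes the place of the diagonal fractional stochastic derivative of the solution.

Several questions are not settled here. It is not shown that \eqref{ito} is always an equality, or that the solution has continuous sample paths. Uniqueness is not claimed among all solutions in the sense of Definition~\ref{sol}. The proof also relies on the order structure of the real line, so systems of equations would require a different method.

\end{document}
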